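\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}

\title[Sharp integral Schwarz lemmas]{Sharp integral Schwarz lemmas for harmonic maps: a proof of two conjectures of Kovalev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a harmonic map of the unit disk into the unit ball of a Hilbert space. We prove that the $L^3$ mean of $u-u(0)$ on the circle of radius $r$ is at most $r$, and that the same holds for the $L^4$ mean when $u(0)=0$. Both exponents are best possible for targets of real dimension at least two, and equality holds only for linear isometries. The complex-valued case proves both conjectures of Kovalev on Schwarz-contractivity of the Poisson operator.
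\end{abstract}

\maketitle

\section{Introduction}

Integrals and $L^p$ norms on the unit circle $\T=\partial\D$ are taken with respect to $d\theta/2\pi$. For $0<r<1$, the Poisson operator $P_r$ is convolution with
\[
K_r(e^{i\theta})=\frac{1-r^2}{1-2r\cos\theta+r^2};
\]
equivalently, $\widehat{P_rf}(n)=r^{|n|}\widehat f(n)$. The Schwarz lemma says that $\|P_rf\|_\infty\le r\|f\|_\infty$ when $f\in H^\infty$ and $\widehat f(0)=0$. Without analyticity this fails. Kovalev~\cite{K} asked for which $p$ the following inequalities hold for all $0<r<1$:
\begin{align}
\|P_rf\|_p&\le r\|f\|_\infty &&\text{for all bounded $f$ with $\widehat f(0)=0$},\label{eq:zero}\\
\|P_rf-\widehat f(0)\|_p&\le r\|f\|_\infty &&\text{for all bounded $f$}.\label{eq:cent}
\end{align}

\subsection*{Previous results}
For real-valued $f$, Kovalev proved that \eqref{eq:zero} holds exactly when $p\le p_\R=4.109\ldots$, and that \eqref{eq:cent} holds exactly when $p\le3$ \cite[Theorems 1.2 and 1.4]{K}.

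For complex-valued $f$, the best result we know of is his theorem that \eqref{eq:zero} holds for $p\le3$ \cite[Theorem 1.3]{K}. Its proof uses the bounds for the Riesz projection due to Marzo and Seip~\cite{MS} and to Fu and Li~\cite{FL}. The limiting case $r\to0$ of \eqref{eq:zero} holds for $p=4$ by Kovalev and Yang~\cite{KY}, and fails for $p>4$ by Brevig, Ortega-Cerd\`a and Seip~\cite{BOS}. Thus the critical exponent $p_\C$ in \eqref{eq:zero} was known to lie in $[3,4]$. Kovalev conjectured that, for complex-valued $f$, \eqref{eq:zero} holds with $p=4$ and \eqref{eq:cent} holds with $p=3$ \cite[Conjectures 5.1 and 5.2]{K}.

\subsection*{New results}
We prove both conjectures, extend them to functions with values in an arbitrary real Hilbert space $\Hs$, and determine the cases of equality. The conjectures are the case $\Hs=\R^2=\C$. Call $f\colon\T\to\Hs$ \emph{circular} if $f(e^{i\theta})=e_1\cos\theta+e_2\sin\theta$ a.e.\ for some orthonormal $e_1,e_2\in\Hs$. For $\Hs=\C$ this means $f(\zeta)=c\zeta$ or $f(\zeta)=c\bar\zeta$ with $|c|=1$.

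\begin{theorem}\label{thm:four}
Let $f\in L^\infty(\T;\Hs)$ with $\|f\|_\infty\le1$ and $\widehat f(0)=0$, and let $0<r<1$. Then
\[
\|P_rf\|_4\le r,
\]
with equality if and only if $f$ is circular.
\end{theorem}

\begin{theorem}\label{thm:three}
Let $f\in L^\infty(\T;\Hs)$ with $\|f\|_\infty\le1$, and let $0<r<1$. Then
\[
\|P_rf-\widehat f(0)\|_3\le r,
\]
with equality if and only if $f$ is circular.
\end{theorem}

\begin{corollary}
If $\dim\Hs\ge2$, then for $\Hs$-valued functions \eqref{eq:zero} holds for all $r$ if and only if $p\le4$, and \eqref{eq:cent} holds for all $r$ if and only if $p\le3$. In particular, $p_\C=4$.
\end{corollary}

\begin{proof}
Sufficiency follows from the theorems, since $L^p$ norms increase with $p$. For necessity we recall the examples from \cite{BOS,K}. The unimodular function $f=\zeta(1-\varepsilon\bar\zeta^2)/(1-\varepsilon\zeta^2)$ has mean zero, and
\[
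\lim_{r\to0}r^{-p}\|P_rf\|_p^p=\|(1-\varepsilon^2)\zeta-\varepsilon\bar\zeta\|_p^p=1+\tfrac14p(p-4)\varepsilon^2+O(\varepsilon^4).
\]
If $f$ takes the values $\pm1$ and has mean $\varepsilon$, then
\[
\lim_{r\to1}\|P_rf-\varepsilon\|_p^p=\|f-\varepsilon\|_p^p=1+\tfrac12p(p-3)\varepsilon^2+O(\varepsilon^4).\qedhere
\]
\end{proof}

\subsection*{Method and quoted results}
By adding one dimension to the target, we may assume that $|f|=1$. This constraint yields an exact formula for $|P_rf-\widehat f(0)|^2$ (Lemma~\ref{lem:identity}). The terms of that formula are controlled by $\widehat f(0)$ and by a weighted energy $\eta$ of the frequencies $|n|\ge2$. A pointwise bound shows that $\eta$ must be small in any counterexample, and for small $\eta$ the formula gives the result.

The use of subordination and of interpolation between $L^2$ and $L^\infty$ is adapted from the real case in~\cite{K}. Apart from elementary facts, we use two results.

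\smallskip\noindent\textbf{The Kovalev--Yang inequality} \cite[Theorems 1.1 and 1.2, Remark 4.3]{KY}; see also \cite{BOS}. Every harmonic map $u\colon\D\to\D$ satisfies
\begin{equation}\label{eq:KY}
\|u_z(0)\zeta+u_{\bar z}(0)\bar\zeta\|_4^4=|u_z(0)|^4+4|u_z(0)u_{\bar z}(0)|^2+|u_{\bar z}(0)|^4\le1.
\end{equation}

\noindent\textbf{Littlewood's subordination theorem} \cite[Theorem 1.7]{D}. If $g\in H^2$ and $\varphi\colon\D\to\D$ is holomorphic with $\varphi(0)=0$, then $\|g\circ\varphi\|_{H^2}\le\|g\|_{H^2}$.

\smallskip
All terminating decimals below denote exact rational numbers.

\section{An identity for sphere-valued functions}

\subsection*{Reduction to $|f|=1$}
Circular functions clearly give equality in both theorems. Given any $f$ with $\|f\|_\infty\le1$, put
\[
g(e^{i\theta})=\sgn(\theta-\theta_0)\sqrt{1-|f(e^{i\theta})|^2},\qquad 0\le\theta<2\pi.
\]
By the intermediate value theorem we can choose $\theta_0\in[0,2\pi]$ so that $\int g=0$. The function $f^\sharp=(f,g)$ takes values in the unit sphere of $\Hs\oplus\R$, has mean $(\widehat f(0),0)$, and satisfies
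\[
|P_rf^\sharp-\widehat{f^\sharp}(0)|^2=|P_rf-\widehat f(0)|^2+|P_rg|^2.
\]
So each inequality for $f^\sharp$ implies the same inequality for $f$. Equality for $f$ then forces $P_rg=0$, hence $g=0$. It therefore suffices to prove the theorems when
\[
|f|=1\quad\text{a.e.},
\]
and we assume this from now on.

\subsection*{Notation}
Fix $r\in(0,1)$ and put
\[
s=r^2,\qquad t=1-s,\qquad [n]=\frac{1-s^n}{t}=1+s+\dots+s^{n-1},\qquad [0]=0.
\]
Extend the inner product $v\cdot w$ of $\Hs$ \emph{bilinearly} to the complexification of $\Hs$, so that $|v|^2=v\cdot\bar v$ and $|v\cdot w|\le|v||w|$. Let $c_n=\widehat f(n)$, so that $c_{-n}=\overline{c_n}$. Set
\[
a=c_0,\qquad\alpha=|a|^2,\qquad x_n=2|c_n|^2\quad(n\ge1),\qquad\delta_k=\sum_{n>k}x_n.
\]
By Parseval's identity, $\sum_{n\ge1}x_n=1-\alpha$. Define
\[
\eta=\sum_{n\ge2}[n-1]x_n,\qquad
\eta_1=\sum_{k\ge2}s^{k-2}x_k,\qquad
\eta_2=\sum_{k\ge2}s^{k-2}\delta_k=\sum_{n\ge2}[n-2]x_n.
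\]
Then $\eta=\eta_1+\eta_2$. Our object of study is
\[
W=r^{-2}|P_rf-a|^2,\qquad\text{with}\qquad \int W=\sum_{n\ge1}s^{n-1}x_n=1-\alpha-t\eta.
\]
If $\alpha=\eta=0$, then $f=e_1\cos\theta+e_2\sin\theta$ for some $e_1,e_2\in\Hs$, and $|f|=1$ makes $f$ circular. Hence the two theorems, including the cases of equality, follow from these two assertions:
\begin{align}
&\text{if $\alpha=0$ and $\textstyle\int W^2\ge1$, then $\eta=0$;}\label{eq:goal4}\\
&\text{if $\textstyle\int W^{3/2}\ge1$, then $\alpha=\eta=0$.}\label{eq:goal3}
\end{align}

For $k,n\ge1$ put
\[
q_k=\sum_{j=1}^{k-1}c_j\cdot c_{k-j},\qquad\beta_k=2a\cdot c_k,\qquad\gamma_{n,k}=2c_{n+k}\cdot\overline{c_n}.
\]
Thus $q_1=0$, $|\beta_k|\le\sqrt{2\alpha x_k}$ and $|\gamma_{n,k}|\le\sqrt{x_nx_{n+k}}$. Computing the $k$th Fourier coefficients of $|f|^2=1$ and of $W$ gives, for $k\ge1$,
\begin{equation}\label{eq:coeff}
q_k+\beta_k+\sum_{n\ge1}\gamma_{n,k}=0,\qquad
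\widehat W(k)=r^{k-2}\Big(q_k+\sum_{n\ge1}s^n\gamma_{n,k}\Big).
\end{equation}
By the first identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:qk}
|q_k|\le\sqrt{2\alpha x_k}+\sqrt{(1-\alpha)\delta_k}\le\sqrt{(1+\alpha)(x_k+\delta_k)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:Q}
Q:=\Big(\sum_{k\ge2}s^{k-2}|q_k|^2\Big)^{1/2}\le\sqrt{(1+\alpha)\eta}.
\end{equation}

Finally, let $F=\sqrt2\sum_{n\ge1}c_n\zeta^{n-1}\in L^2$, and define real-valued functions on $\T$ by
\[
\ell=a\cdot(P_rf-a),\qquad H=2t\Real\sum_{k\ge2}r^{k-2}q_k\zeta^k,\qquad
T=P_r(|F|^2)-|P_rF|^2,\qquad N=H-T.
\]

\begin{lemma}\label{lem:identity}
We have $T\ge0$, $\int T=t\eta$, $\int\ell=\int H=0$, and
\begin{equation}\label{eq:identity}
W=1-\alpha-2\ell+N.
\end{equation}
Moreover,
\begin{align}
\int N^2&\le t\Big(2tQ^2+4sQ\sqrt{t\eta\eta_2}+(1+s)\eta^2\Big),\label{eq:N}\\
\Big|\int\ell H\Big|&\le stQ\sqrt{2\alpha\eta_1}.\label{eq:lH}
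\end{align}
\end{lemma}

\begin{proof}
Jensen's inequality gives $T\ge0$, and clearly $\int\ell=\int H=0$. Expanding $|F|^2$ and $|P_rF|^2$, we find $\int T=\sum_n(1-s^{n-1})x_n=t\eta$. For $k\ge1$,
\[
\widehat T(k)=r^k\sum_{n\ge1}(1-s^{n-1})\gamma_{n,k},\qquad
\widehat H(k)=tr^{k-2}q_k,\qquad 2\widehat\ell(k)=r^k\beta_k.
\]
The $k$th coefficient of the right side of \eqref{eq:identity} is therefore
\[
r^{k-2}\Big(tq_k-s\Big(\beta_k+\sum_n\gamma_{n,k}\Big)+\sum_ns^n\gamma_{n,k}\Big),
\]
which equals $\widehat W(k)$ by \eqref{eq:coeff}. Both sides of \eqref{eq:identity} are real and have the same mean, so the identity follows.

For $k\ge1$ we have $[n-1]\le[n+k-2]$, and so
\[
|\widehat T(k)|\le r^kt\Big(\sum_{n\ge1}[n-1]x_n\Big)^{1/2}\Big(\sum_{n\ge1}[n-1]x_{n+k}\Big)^{1/2}\le r^kt\sqrt{\eta\eta_2}.
\]
Parseval's identity and the Cauchy--Schwarz inequality now give $\int H^2=2t^2Q^2$ and
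\begin{gather*}
\int T^2\le t^2\eta^2\Big(1+\frac{2s}t\Big)=t(1+s)\eta^2,\\
\Big|\int HT\Big|\le2t^2\sqrt{\eta\eta_2}\;Q\Big(\sum_{k\ge2}s^k\Big)^{1/2}=2stQ\sqrt{t\eta\eta_2}.
\end{gather*}
These imply \eqref{eq:N}. In the same way,
\[
\Big|\int\ell H\Big|\le st\sum_{k\ge2}s^{k-2}|q_k||\beta_k|\le stQ\sqrt{2\alpha\eta_1}.\qedhere
\]
\end{proof}

We also need a pointwise bound. Put
\[
\kappa=1-\frac{\pi^2}{16}<0.384,\qquad R=(1-\kappa t)^{-1/2}.
\]
The first inequality in the next lemma is Hethcote's form~\cite{He} of the harmonic Schwarz lemma of Heinz~\cite{Hz}.

\begin{lemma}\label{lem:pointwise}
On $\T$ we have $\big|P_rf-\frac{t}{1+s}\,a\big|\le\frac4\pi\arctan r\le rR$.
\end{lemma}

\begin{proof}
The kernel $K_r-t/(1+s)$ has the sign of $\cos\theta$. Its $L^1$ norm is therefore $\int K_r\sgn\cos\theta=\frac4\pi\arctan r$, which gives the first inequality.

The function
\[
\vartheta^{-2}-\cot^2\vartheta=1-\sum_{n\ne0}(\vartheta-n\pi)^{-2}
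\]
is even and concave on $(-\pi,\pi)$, hence decreasing on $(0,\pi/4]$. For $\vartheta=\arctan r$ this gives $\vartheta^{-2}\ge s^{-1}+16/\pi^2-1$. Multiplying by $\pi^2s/16$, we obtain $(\pi r/(4\vartheta))^2\ge1-\kappa t$, which is the second inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}

In this section $a=0$. We first prove two further bounds for $Q$.

\begin{lemma}\label{lem:Q1}
$Q^2\le(1-st)\eta-\frac12t^4\eta^2$.
\end{lemma}

\begin{proof}
The function $f_1=c_1\zeta+\overline{c_1}\bar\zeta$ takes values in a subspace of $\Hs$ of dimension at most two. Identify this subspace isometrically with a real subspace of $\C$, and project $f$ orthogonally onto it. The Poisson extension of the projection maps $\D$ into $\D$ by Lemma~\ref{lem:pointwise}, so \eqref{eq:KY} gives $\|f_1\|_4\le1$. Since $|f_1|^2=x_1+2\Real(q_2\zeta^2)$, this says that $x_1^2+2|q_2|^2\le1$. As $x_1=1-\delta_1$, we get
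\[
|q_2|^2\le\delta_1-\tfrac12\delta_1^2.
\]
By \eqref{eq:qk} we also have $|q_k|^2\le\delta_k$ for every $k$. Averaging the two bounds for $|q_2|^2$ with weights $t^2$ and $1-t^2$ gives
\[
|q_2|^2\le t^2x_2+\delta_2-\tfrac12t^2\delta_1^2.
\]
Next, $q_3=2c_1\cdot c_2$, so $|q_3|^2\le x_1x_2\le x_2$. Hence
\[
Q^2+\tfrac12t^2\delta_1^2\le(t^2+s)x_2+\delta_2+\sum_{k\ge4}s^{k-2}\delta_k.
\]
On the right, the coefficient of $x_2$ is $t^2+s=1-st$. For $n\ge3$ the coefficient of $x_n$ is at most
\[
1+s^2[n-3]=[n-1]-s\le[n-1]-s(1-s^{n-1})=(1-st)[n-1].
\]
So the right side is at most $(1-st)\eta$. Finally, $\delta_1\ge\sum_{n\ge2}(1-s^{n-1})x_n=t\eta$.
\end{proof}

\begin{lemma}\label{lem:Q2}
$2\sqrt t\,Q\le0.5+0.32\,t$.
\end{lemma}

\begin{proof}
For $z\in\D$ let $\Phi(z)=\sum_{n\ge1}c_nz^n$ and $q(z)=\Phi(z)\cdot\Phi(z)=\sum_{k\ge2}q_kz^k$. The Poisson extension of $f$ is $u=\Phi+\overline\Phi$, and $|u|<1$ in $\D$ by Lemma~\ref{lem:pointwise}. For either choice of the square root,
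\[
4(\Real\sqrt q)^2=2|q|+2\Real q\le2|\Phi|^2+2\Real q=|u|^2<1.
\]
The odd function $\tan(\pi w/2)$ maps the strip $|\Real w|<1/2$ conformally onto $\D$. Thus $\omega=\tan^2(\frac\pi2\sqrt q)$ is a well-defined holomorphic self-map of $\D$. It vanishes to at least second order at $0$, so $|\omega(z)|\le|z|^2$. We have $q=G\circ\omega$, where
\[
G(w)=\frac4{\pi^2}(\arctan\sqrt w)^2=\frac4{\pi^2}\sum_{m\ge1}(-1)^{m-1}d_mw^m,\qquad d_m=\frac1m\sum_{j=1}^m\frac1{2j-1}.
\]
The numbers $d_m$ decrease, since they are the averages of a decreasing sequence, and $d_1=1$, $d_2=2/3$.

Littlewood's theorem with $g(z)=G(sz)$ and $\varphi(z)=\omega(rz)/s$ gives
\[
s^2Q^2=\sum_{k\ge2}|q_k|^2s^k\le\frac{16}{\pi^4}\sum_{m\ge1}d_m^2s^{2m}\le\frac{16}{\pi^4}\Big(s^2+\frac49\cdot\frac{s^4}{1-s^2}\Big).
\]
Since $s^2/(1+s)\le s/2$, it follows that
\[
tQ^2\le\frac{16}{\pi^4}\Big(t+\frac{4s^2}{9(1+s)}\Big)\le\frac{16}{\pi^4}\Big(1-\frac{7s}9\Big)\le\frac{16}{\pi^4}\Big(1-\frac{7s}{18}\Big)^2.
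\]
As $8/\pi^2<9/11$, we conclude that $2\sqrt t\,Q\le\frac9{11}\cdot\frac{11+7t}{18}=\frac12+\frac7{22}t$, and $7/22<0.32$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal4}]
Suppose that $\int W^2\ge1$ and $\eta>0$. Lemma~\ref{lem:pointwise} gives $W\le R^2$, so
\[
1\le R^2\int W=\frac{1-t\eta}{1-\kappa t}.
\]
Hence $\eta\le\kappa<0.384$.

By Lemma~\ref{lem:identity}, $W=1+N$ and $\int W^2=1-2t\eta+\int N^2$. Using \eqref{eq:N} and $\eta_2\le\eta$, we obtain
\[
\eta\le tQ^2+2s\sqrt t\,Q\eta+\tfrac12(1+s)\eta^2.
\]
Bound the term $tQ^2$ by Lemma~\ref{lem:Q1}, and use the identities
\[
1-t(1-st)=s(1+t^2),\qquad 1+s-t^5=s(2+t+t^2+t^3+t^4).
\]
After division by $s\eta$ we get
\[
1+t^2\le2\sqrt t\,Q+\frac\eta2(2+t+t^2+t^3+t^4).
\]
By Lemma~\ref{lem:Q2}, $\eta<0.384$ and $t^4\le t^3$, this implies
\[
1+t^2\le0.5+0.32\,t+0.192\,(2+t+t^2+2t^3).
\]
But the left side minus the right side equals
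\[
0.116-0.512\,t+0.808\,t^2-0.384\,t^3
=0.096\,(1-t)(1-2t)^2+0.04\,(t-0.4)^2+0.0136,
\]
which is positive. This contradiction proves \eqref{eq:goal4}, and with it Theorem~\ref{thm:four}.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}

The mean $a$ is now arbitrary. The following moment inequality takes the place of the estimate $\int W^2\le R^2\int W$.

\begin{lemma}\label{lem:moment}
Let $Y\in L^\infty(\T;\Hs)$ satisfy $|Y|\le M$, where $M>0$, and let $b=\int Y$. Then
\[
\int|Y-b|^3\le M\int|Y|^2-\frac{|b|^4}M.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $M=1$. Put $B=|b|\le1$ and $\rho=|Y-b|\in[0,1+B]$. We claim that, pointwise,
\[
E:=2B^2-(1+B^2)\,b\cdot Y+\rho^2-\rho^3\ge0.
\]
Where $\rho\le1-B$, the bound $b\cdot Y\le B^2+B\rho$ gives
\[
E\ge(1-B-\rho)(\rho^2-B\rho+B^2+B^3)\ge0.
\]
Where $\rho\ge1-B$, the bound $2b\cdot Y=|Y|^2+B^2-\rho^2\le1+B^2-\rho^2$ gives
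\[
E\ge(1+B-\rho)(\rho-1+B)\Big(\rho+\frac{1-B^2}2\Big)\ge0.
\]
Integrating $E\ge0$ yields $\int\rho^3\le\int\rho^2+B^2-B^4=\int|Y|^2-B^4$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal3}]
Suppose that $\int W^{3/2}\ge1$, and write $A=|a|=\sqrt\alpha$.

\medskip\noindent\emph{Step 1: bounds for $\eta$ and $A$.}
Let $Y=r^{-1}\big(P_rf-\frac t{1+s}a\big)$. Then $|Y|\le R$ by Lemma~\ref{lem:pointwise}. The mean of $Y$ is $b=\frac{2r}{1+s}a$, and $|Y-b|^2=W$. Also
\[
\int|Y|^2=1-\alpha-t\eta+|b|^2\le1-t\eta.
\]
Lemma~\ref{lem:moment} gives $1\le R(1-t\eta)-|b|^4/R$, that is,
\begin{equation}\label{eq:apriori}
t\eta+\frac{|b|^4}{R^2}\le1-\frac1R.
\end{equation}
Since $(1-t/4)^2\le1-\frac7{16}t\le R^{-2}$, we conclude that
\begin{equation}\label{eq:quarter}
\eta\le\tfrac14.
\end{equation}

If $t\le2/5$, then $(1-t/5)^2\le1-0.384\,t\le R^{-2}$, so the right side of \eqref{eq:apriori} is at most $t/5\le0.08$. In this case $1/R\ge0.92$ and $|b|^2=\frac{4s}{(1+s)^2}\alpha\ge\frac{15}{16}\alpha$. Hence $0.8625\,\alpha\le\sqrt{0.08}<0.29$, which gives $\alpha<0.36$. Thus
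\begin{equation}\label{eq:fifth}
\eta\le\tfrac15\quad\text{and}\quad A\le\tfrac35\qquad\text{if }t\le\tfrac25.
\end{equation}

\medskip\noindent\emph{Step 2: the case $t\ge2/5$.}
We estimate the variance of $W$. Since $q_1=0$ and $s\le\frac32t$, \eqref{eq:coeff} gives
\[
|\widehat W(1)|^2=s\Big|\sum_{n\ge1}s^{n-1}\gamma_{n,1}\Big|^2
\le s\Big(\sum_{n\ge1}s^{n-1}x_n\Big)\Big(\sum_{n\ge1}s^{n-1}x_{n+1}\Big)\le s\eta_1\le\tfrac32t\eta_1.
\]
For $k\ge2$, eliminating $q_k$ from \eqref{eq:coeff} gives
\[
\widehat W(k)=-r^{k-2}\Big(\beta_k+\sum_{n\ge1}(1-s^n)\gamma_{n,k}\Big).
\]
Since $1-s^n=t+s(1-s^{n-1})$, we have $(1-s^n)^2\le t^2+2s(1-s^{n-1})$. By \eqref{eq:quarter},
\[
\sum_{n\ge1}(1-s^n)^2x_n\le t^2+2st\eta\le t.
\]
Therefore $|\widehat W(k)|\le r^{k-2}\big(\sqrt{2\alpha x_k}+\sqrt{t\delta_k}\big)$. By the Minkowski and Cauchy--Schwarz inequalities and \eqref{eq:quarter},
\[
\sum_{k\ge2}|\widehat W(k)|^2\le\big(\sqrt{2\alpha\eta_1}+\sqrt{t\eta_2}\big)^2\le(2\eta_1+1)(\alpha+t\eta_2)\le\tfrac32(\alpha+t\eta_2).
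\]
Put $y=\alpha+t\eta$. Then $\int W=1-y$, and the estimates above give $\int W^2\le(1-y)^2+3y=1+y+y^2$. Hence
\[
1\le\Big(\int W^{3/2}\Big)^2\le\int W\int W^2\le1-y^3.
\]
So $y=0$, that is, $\alpha=\eta=0$.

\medskip\noindent\emph{Step 3: the case $t\le2/5$.}
Put $\mu=1-\alpha$ and introduce the weight
\[
\lambda=1-a\cdot P_rf=\mu-\ell.
\]
Since $|\lambda-1|\le A\le\frac35$, we have $\lambda\ge1-A>0$ and $\lambda(2-\lambda)\ge\mu$. Consequently
\[
\frac1\lambda\le\frac{2-\lambda}\mu\le\frac1{1-A}.
\]
By \eqref{eq:identity}, $W=2\lambda-(\mu-N)$. The arithmetic--geometric mean inequality gives
\begin{align*}
2W^{3/2}\le\lambda W+\frac{W^2}\lambda
&=2\lambda^2+4\lambda-(\lambda+4)(\mu-N)+\frac{(\mu-N)^2}\lambda\\
&\le2\lambda^2+4\lambda-(\lambda+4)(\mu-N)+\frac{2-\lambda}\mu(\mu-N)^2\\
&=2\lambda^2+(4-2\mu)\lambda-2\mu+3\lambda N+\frac{2-\lambda}{\mu}N^2.
\end{align*}
Integrating, we obtain
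\[
2\le2\mu+2\int\ell^2+3\int\lambda N+\frac1{1-A}\int N^2.
\]
Here $\int\ell^2\le\alpha s\int W=\alpha s(1-\alpha-t\eta)$. Since $T\ge0$, Lemma~\ref{lem:identity} gives
\[
\int\lambda N=-\int\ell H-\int\lambda T\le stQ\sqrt{2\alpha\eta_1}-(1-A)t\eta.
\]
It follows that
\begin{equation}\label{eq:master}
3(1-A)t\eta+2\alpha(t+s\alpha+st\eta)\le3stQ\sqrt{2\alpha\eta_1}+\frac1{1-A}\int N^2.
\end{equation}
If $\eta=0$, the right side vanishes by \eqref{eq:Q} and \eqref{eq:N}. Then $\alpha=0$, as required.

It remains to exclude $\eta>0$. Multiply \eqref{eq:master} by $(1-A)/(t\eta)$ and use \eqref{eq:N}. The result is $L\le U$, where
\begin{align*}
L&=3(1-A)^2+2(1-A)\alpha\Big(\frac1\eta+\frac{s\alpha}{t\eta}+s\Big),\\
U&=\frac{2tQ^2}\eta+(1+s)\eta+\frac{sQ}\eta\Big(3\sqrt2\,A(1-A)\sqrt{\eta_1}+4\sqrt{t\eta}\,\sqrt{\eta_2}\Big).
\end{align*}
We have $s\ge\frac35$ and $s/t\ge\frac32$, while \eqref{eq:fifth} gives $1/\eta\ge5$ and $1-A\ge\frac25$. Hence
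\begin{equation}\label{eq:L}
L\ge3(1-A)^2+(1-A)(11.2\,A^2+15A^4)\ge3(1-A)^2+11.2\,A^2(1-A)+6A^4.
\end{equation}

Since $A(1-A)\le\frac14$ and $\eta_1+\eta_2=\eta$, the Cauchy--Schwarz inequality bounds the last parenthesis in $U$ by $\sqrt{\eta\,(9/8+16t\eta)}$. Now use \eqref{eq:Q}, the bound $\eta\le\frac15$, and the inequality $\sqrt{XZ}\le\frac34X+\frac13Z$ for $X,Z\ge0$:
\begin{align*}
U&\le2t(1+\alpha)+\frac{2-t}5+(1-t)\sqrt{(1+\alpha)\Big(\frac98+\frac{16t}5\Big)}\\
&\le2t(1+\alpha)+\frac{2-t}5+(1-t)\Big(\frac98+\frac{3\alpha}4+\frac{16t}{15}\Big).
\end{align*}
The derivative of the last expression with respect to $t$ is $\frac{27}{40}+\frac54\alpha+\frac{16}{15}(1-2t)$, which is positive for $t\le2/5$. Evaluating at $t=2/5$, we get
\begin{equation}\label{eq:U}
U\le2.051+1.25\,A^2.
\end{equation}
From \eqref{eq:L} and \eqref{eq:U},
\begin{align*}
L-U&\ge0.949-6A+12.95\,A^2-11.2\,A^3+6A^4\\
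&=6\big(A-\tfrac13\big)^2\big(A-\tfrac35\big)^2+\Big(\tfrac{1597}{300}A^2-3.76\,A+0.709\Big).
\end{align*}
The quadratic in the last parenthesis is positive, because $3.76^2<15<4\cdot\frac{1597}{300}\cdot0.709$. So $L>U$, a contradiction. This proves \eqref{eq:goal3}, and with it Theorem~\ref{thm:three}.
\end{proof}

\end{document}
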